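\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\MR}{\textit{MR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\allowdisplaybreaks
\title{Lions' Problem for Monotone Forms and Forms of Weakly Bounded Variation}
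\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time regularity of the solution of
\[
 u'(t)+\A(t)u(t)=f(t),\quad u(0)=0,
\]
where $f\in L^2(0,T;H)$ and $\A(t)$ comes from a bounded, coercive form $\fra(t,.,.)$ on $V\hookrightarrow H$. Lions asked whether $u\in H^1(0,T;H)$. For symmetric forms that decrease in time this is classical. We settle the question for forms that increase. If $\fra(T,v,v)\le K\fra(0,v,v)$, then $u\in H^s(0,T;H)$ for
\[
 s<\tfrac12+\tfrac2\pi\arctan K^{-1/2},
\]
and for no other $s$ in general. A modulus of continuity $\omega$ restores $u\in H^1(0,T;H)$ if and only if $\int_0^1\omega(r)\frac{\mathrm dr}r<\infty$. In particular every H\"older exponent suffices. The Dini condition is necessary already for the heat equation on an interval. The positive results extend to coefficients of bounded variation at each point in space. We also give a criterion in the strong operator topology for maximal regularity and continuity in $V$, which contains Dier's theorem on forms of bounded variation.
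\end{abstract}

\section{Introduction}
This article concerns evolution equations governed by forms whose values $\fra(t,v,w)$ are monotone, or of bounded variation, in $t$ for each fixed $v$ and $w$. Let $V,H$ be separable complex Hilbert spaces with $V$ continuously and densely embedded in $H$. Let $\fra\colon[0,T]\times V\times V\to\C$ be measurable in $t$ and sesquilinear in the other variables, and assume
\begin{equation}\label{eq:form}
 \abs{\fra(t,v,w)}\le M\norm v_V\norm w_V,\qquad \Re\fra(t,v,v)\ge\alpha\norm v_V^2
\end{equation}
with $\alpha>0$. We write $\fra(t,v):=\fra(t,v,v)$ and $\A(t)v:=\fra(t,v,.)\in V'$. The starting point is the following theorem of Lions \cite{Lio61}.

\begin{theorem}\label{thm:Lions}
Given $f\in L^2(0,T;V')$ and $u_0\in H$, the problem
\begin{equation}\label{eq:CP}
 u'+\A u=f,\qquad u(0)=u_0
\end{equation}
has exactly one solution $u\in L^2(0,T;V)\cap H^1(0,T;V')$. It lies in $C([0,T];H)$, and
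\begin{equation}\label{eq:energy}
 \norm{u(t)}_H^2+\alpha\norm u_{L^2(0,t;V)}^2\le\norm{u_0}_H^2+\tfrac1\alpha\norm f_{L^2(0,t;V')}^2 .
\end{equation}
\end{theorem}

The form has \emph{maximal regularity in $H$} if $u\in H^1(0,T;H)$ whenever $f\in L^2(0,T;H)$ and $u_0=0$. Lions \cite[p.~68]{Lio61} asked how much regularity in time this requires. Dier \cite{Die15} proved it, together with continuity of $u$ in $V$, for symmetric forms such that $\A$ has bounded variation in \emph{operator norm}.

Bounded variation in norm is much stronger than bounded variation of the functions $\fra(.,v,w)$. Consider a medium whose conductivity jumps from $1$ to $K$ at a time $\tau(x)$. Each point changes only once, but $\A$ may be discontinuous in norm at every $t$. The basic case is that of a symmetric form for which $\fra(.,v)$ is monotone. If it decreases, maximal regularity follows from the classical argument: one mollifies in time, tests with $u'$, and drops the term $\fra'(t,u)\le0$. If it increases, this term has the wrong sign. Our results are as follows.

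\emph{The exact regularity.} Let $\fra$ be symmetric and increasing, with $\fra(T,v)\le K\fra(0,v)$ for some $K>1$, and put
\begin{equation}\label{eq:sK}
 s(K):=\frac12+\frac2\pi\arctan\frac1{\sqrt K}\in(\tfrac12,1).
\end{equation}
For $f\in L^2(0,T;H)$ and $u_0=0$ we have $u\in H^s(0,T;H)$ for all $s<s(K)$, and this can fail for $s=s(K)$ (Theorem~\ref{thm:exact}). So Lions' problem has a negative answer for increasing forms, however small the increase. If the functions $\fra(.,v,w)$ are only of bounded variation, there is still some admissible $s>\frac12$ (Proposition~\ref{prop:weakBV}).

\emph{The exact modulus of continuity.} All increasing forms with modulus of continuity $\omega$ have maximal regularity in $H$ if and only if
\begin{equation}\label{eq:Dini}
 \int_0^1\omega(r)\frac{\mathrm dr}r<\infty .
\end{equation}
Sufficiency holds for every form whose increments are dominated by those of such an increasing form, and in the symmetric case the solutions are continuous in $V$ (Theorem~\ref{thm:Dini}). Necessity is shown with the equation $u_t-(au_x)_x=f$ on an interval. For this equation a single jump from $1$ to $K$ at each point can already cost a positive fraction of a derivative (Theorem~\ref{thm:heat}).

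\emph{Forms with jumps.} Theorem~\ref{thm:jumps} gives maximal regularity and continuity in $V$ for symmetric forms under a condition on the quadratic variation of the orbits $\A(.)v$. It contains Dier's theorem. It also covers increasing forms with $\norm{\A(t)-\A(s)}\le\abs{g(t)-g(s)}^\beta$, where $g$ is bounded and monotone and $\beta>0$ is arbitrary.

Small H\"older exponents matter for non-linear problems. If the coefficients are measurable in $x$ and depend on the solution, the De Giorgi--Nash theorem gives no better regularity in time. In Section~\ref{sec:appl} we treat in this way a conductivity that depends on the highest temperature reached so far.

Let us compare this with earlier work; \cite{ADF17} is a survey. Maximal regularity is known if $\A$ is H\"older continuous of order greater than $\frac12$ \cite{OS10}, if its modulus satisfies $\int_0^1\omega(r)r^{-3/2}\dd r<\infty$ \cite{HO15}, or if $\A\in H^s(0,T;\mathcal L(V,V'))$ with $s>\frac12$ \cite{DZ17}. The case $s=\frac12$ is treated in \cite{AO19} under further hypotheses, and \cite{Fac17b} extends Dier's theorem to non-symmetric elliptic operators. The result closest to ours in spirit is that of Auscher and Egert \cite{AE16}. Their condition on the coefficients is imposed at each point in space, but it implies H\"older continuity of order $\frac12$. All these hypotheses force $\int\norm{\A(t+h)-\A(t)}^2\dd t=O(h)$, that is, half a derivative in operator norm. Ours do not. On the negative side, Fackler \cite{Fac17a} found a symmetric counterexample of class $C^{1/2}$. Counterexamples in divergence form are due to Bechtel, Mooney and Veraar \cite{BMV24} and, with a real scalar coefficient of class $C^{1/2}$, to Niebel \cite{Nie26}. These examples oscillate in time, whereas ours are monotone.

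We show that $s(K)$ is optimal among all increasing forms. Whether it is optimal among differential operators is left open. The number $2s(K)-1$ is the H\"older exponent found by Piccinini and Spagnolo \cite{PS72} for isotropic elliptic equations in the plane, although our proof does not use their result.

Definitions are collected in Section~\ref{sec:forms} and the main tools in Section~\ref{sec:line}. Sections~\ref{sec:exact} and~\ref{sec:Dini} contain the theorems on the exponent and on the Dini condition. The examples for the heat equation are built in Section~\ref{sec:heat}. Section~\ref{sec:jumps} deals with jumps and Section~\ref{sec:appl} with applications.

\section{Forms of weakly bounded variation}\label{sec:forms}
From now on $\fra$ always satisfies \eqref{eq:form}. Inner products are linear in the first variable, $V'$ is the antidual of $V$, and real problems are complexified. The letters $c,C$ denote positive constants that may change from line to line. As in \cite{Die15} we use the Hilbert space
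\[
 \MR_\fra(H):=\{u\in L^2(0,T;V)\cap H^1(0,T;H):\A u\in L^2(0,T;H)\},
\]
with $\norm u_{\MR_\fra(H)}^2=\norm{u'}_{L^2(0,T;H)}^2+\norm{\A u}_{L^2(0,T;H)}^2$.

We say that $\fra$ has \emph{weakly bounded variation} if $\fra(.,v,w)$ has bounded variation for all $v,w\in V$. A bounded, not necessarily coercive, form $\frb$ is \emph{increasing} if it is symmetric and $\frb(.,v)$ is non-decreasing for each $v$. An increasing form $\frb$ is a \emph{majorant} of $\fra$ if
\begin{equation}\label{eq:majorant}
 \abs{\fra(t,v,w)-\fra(s,v,w)}^2\le[\frb(t,v)-\frb(s,v)]\,[\frb(t,w)-\frb(s,w)]\qquad(s\le t).
\end{equation}
By the Cauchy--Schwarz inequality an increasing form is its own majorant, and a difference $\frb_1-\frb_2$ of increasing forms has the majorant $\frb_1+\frb_2$. A form with a majorant has weakly bounded variation. The forms in \cite{Die15} are those with a majorant of the special type $g(t)(v\mid w)_V$.

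A \emph{modulus} is a non-decreasing, subadditive function $\omega\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. An increasing form $\frb$ \emph{has modulus} $\omega$ if $\frb(t,v)-\frb(s,v)\le\omega(t-s)\norm v_V^2$ for $s\le t$.

\begin{lemma}\label{lem:stable}
Let the forms $\fra_n$ satisfy \eqref{eq:form} uniformly. Suppose that for a.e.\ $t$ we have $\A_n(t)v\to\A(t)v$ in $V'$ for all $v\in V$, and that $f_n\to f$ in $L^2(0,T;V')$. Then the solutions $u_n$ for $(\fra_n,f_n,u_0)$ converge to the solution $u$ of \eqref{eq:CP} in $L^2(0,T;V)\cap C([0,T];H)$.
\end{lemma}
\begin{proof}
We have $(u_n-u)'+\A_n(u_n-u)=f_n-f+(\A-\A_n)u$. Apply \eqref{eq:energy} and dominated convergence.
\end{proof}

Unless stated otherwise, forms are extended to $t\in\R$ by their values at $0$ and $T$. In Sections~\ref{sec:line}--\ref{sec:Dini} we put $\fra_n(.,v,w):=\rho_n*\fra(.,v,w)$, where $(\rho_n)$ is a standard sequence of non-negative mollifiers. Then $\A_n$ is smooth and Lipschitz continuous in operator norm. Lemma~\ref{lem:stable} applies to $\fra_n$, because $V$ is separable. If $\frb$ is a majorant of $\fra$ with modulus $\omega$, then $\frb_n$ is a majorant of $\fra_n$ with modulus $\omega$.

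\section{Estimates on the real line}\label{sec:line}
Let $X$ be a Hilbert space. We denote by $\abs D^\sigma$ the Fourier multiplier with symbol $\abs\tau^\sigma$ and write
\[
 (u\mid w)_{\sigma}:=(\abs D^\sigma u\mid\abs D^\sigma w)_{L^2(\R;X)},\qquad
 \norm u_{\sigma,X}^2:=(u\mid u)_\sigma,\qquad \delta_hu:=u(.+h)-u .
\]
For $0<\sigma<1$ Plancherel's theorem gives
\begin{equation}\label{eq:diff}
 (u\mid w)_\sigma=c_\sigma\int_0^\infty(\delta_hu\mid\delta_hw)_0\,\frac{\mathrm dh}{h^{1+2\sigma}} .
\end{equation}

The first tool reduces regularity to two inequalities for the form. Testing with the Hilbert transform goes back to Kaplan \cite{Kap66}. It was brought to Lions' problem in \cite{DZ17} and \cite{AE16}, whose scheme we follow.

\begin{proposition}\label{prop:reduction}
Let $0<\sigma\le\frac12$ and let $\fra$ be extended to $\R$ in any way that preserves \eqref{eq:form}. Suppose that, with constants independent of $n$ and of $u,w\in H^1(\R;V)$,
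\begin{align}
 \Re\int_\R\fra_n(t,u,\abs D^{2\sigma}u)\dd t&\ge c\norm u_{\sigma,V}^2-C\norm u_{0,V}^2,\label{eq:lower}\\
 \Big\lvert\int_\R\fra_n(t,u,\abs D^{2\sigma}w)\dd t\Big\rvert&\le C(\norm u_{\sigma,V}+\norm u_{0,V})\norm w_{\sigma,V}.\label{eq:upper}
\end{align}
Then for $f\in L^2(0,T;H)$ and $u_0=0$ the solution of \eqref{eq:CP} lies in $H^{\sigma+1/2}(0,T;H)\cap H^\sigma(0,T;V)$.
\end{proposition}
\begin{proof}
Choose $f_n\in C_c^\infty(0,T;H)$ with $f_n\to f$ in $L^2(0,T;H)$. Let $u_n$ solve $u_n'+\A_nu_n=f_n$ on $\R$ with $u_n=0$ on $(-\infty,0]$. By \eqref{eq:energy}, $\norm{u_n}_{0,V}\le C\norm{f_n}_{0,H}$. The function $\delta_hu_n$ solves the same equation with right-hand side $\delta_hf_n-(\delta_h\A_n)u_n(.+h)$, which is $O(h)$ in $L^2(\R;V')$. Hence $u_n\in H^1(\R;V)$.

We test the equation with $\abs D^{2\sigma}u_n$. The term with $u_n'$ is purely imaginary, so \eqref{eq:lower} gives
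\[
 \norm{u_n}_{\sigma,V}^2\le C\norm{f_n}_{0,H}\big(\norm{u_n}_{2\sigma,H}+\norm{f_n}_{0,H}\big).
\]
Next we test with $\abs D^{2\sigma}w$, where $\hat w=i\sgn(\tau)\hat u_n$. Now the term with $u_n'$ equals $\norm{u_n}_{\sigma+1/2,H}^2$. By \eqref{eq:upper} it obeys the same bound. Since $2\sigma\le\sigma+\frac12$, we have $\norm{u_n}_{2\sigma,H}\le\norm{u_n}_{\sigma+1/2,H}+\norm{u_n}_{0,H}$. Thus $(u_n)$ is bounded in $H^{\sigma+1/2}(\R;H)\cap H^\sigma(\R;V)$, and Lemma~\ref{lem:stable} finishes the proof.
\end{proof}

For $u\in L^2(\R;X)$ let $E_ku$ be obtained by averaging $u$ over the dyadic intervals of length $2^{-k}$. Put $d_0:=E_0u$ and $d_k:=E_ku-E_{k-1}u$, so that $u=\sum_{k\ge0}d_k$ in $L^2(\R;X)$.

\begin{lemma}\label{lem:dyadic}
For $0<\sigma\le\frac12$ we have $\sum_{k\ge0}2^{2\sigma k}\norm{d_k}_{0,X}^2\le C\norm u_{H^\sigma(\R;X)}^2$.
\end{lemma}
\begin{proof}
For $k\ge1$,
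\[
 \norm{d_k}_{0,X}^2\le\norm{u-E_{k-1}u}_{0,X}^2\le2^{k-1}\int_0^{2^{1-k}}\norm{\delta_hu}_{0,X}^2\dd h .
\]
Multiply by $2^{2\sigma k}$, sum over $k$, and use \eqref{eq:diff}.
\end{proof}

The number $s(K)$ enters through the next lemma. Fix $K>1$ and let
\[
 \theta(t):=1\quad(t\le0),\qquad\theta(t):=K\quad(t>0).
\]
Inequality \eqref{eq:angle} below is the bound of Helson and Szeg\H o \cite{HS60} for the angle between past and future, in the case of a power weight.

\begin{lemma}\label{lem:angle}
Let $0<\sigma<s(K)-\frac12$. Then for all $u\in H^1(\R;X)$
\[
 \Re(\theta u\mid u)_\sigma\ge c\norm u_{\sigma,X}^2,\qquad\norm{\theta u}_{\sigma,X}\le C\norm u_{\sigma,X},
\]
where $c$ and $C$ depend only on $\sigma$ and $K$.
\end{lemma}
\begin{proof}
Let $u_+=1_{(0,\infty)}u$ and $u_-=u-u_+$. Since $u$ is bounded, $\norm{\delta_hu_\pm}_{0,X}=O(\min\{1,h^{1/2}\})$. The formula
\[
 (\pm i\tau)^\sigma=\frac\sigma{\Gamma(1-\sigma)}\int_0^\infty(1-e^{\mp ih\tau})\frac{\mathrm dh}{h^{1+\sigma}}
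\]
therefore shows that $F_\pm:=(\pm i\tau)^\sigma\hat u_\pm$ is the Fourier transform of an $L^2$-function supported in $\{\pm t\ge0\}$. Hence $\int(F_+\mid F_-)_X\dd\tau=0$, and
\[
 (u_+\mid u_-)_\sigma=\int e^{-i\pi\sigma\sgn\tau}(F_+\mid F_-)_X\dd\tau
 =-i\sin(\pi\sigma)\int\sgn(\tau)(F_+\mid F_-)_X\dd\tau .
\]
With $x_\pm:=\norm{u_\pm}_{\sigma,X}$ we obtain
\begin{equation}\label{eq:angle}
 \abs{(u_+\mid u_-)_\sigma}\le\sin(\pi\sigma)\,x_+x_- .
\end{equation}
So $\norm u_{\sigma,X}^2$ is comparable to $x_+^2+x_-^2$, which gives the second claim. Moreover
\[
 \Re(\theta u\mid u)_\sigma\ge Kx_+^2+x_-^2-(K+1)\sin(\pi\sigma)\,x_+x_- .
\]
The right-hand side is positive definite, because $\sin(\pi\sigma)<\sin(2\arctan K^{-1/2})=2\sqrt K/(K+1)$.
\end{proof}

\section{The exact regularity for increasing forms}\label{sec:exact}

\begin{theorem}\label{thm:exact}
Let $K>1$ and let $s(K)$ be given by \eqref{eq:sK}.
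\begin{enumerate}
\item[(a)] Let $\fra$ be increasing with $\fra(T,v)\le K\fra(0,v)$ for all $v\in V$. Let $f\in L^2(0,T;H)$ and $u_0=0$. Then the solution of \eqref{eq:CP} satisfies
\[
 u\in H^s(0,T;H)\cap H^{s-1/2}(0,T;V)\qquad(\tfrac12<s<s(K)).
\]
\item[(b)] There are spaces $V,H$, a form as in (a) and $f\in C([0,T];V)$ such that $u\notin H^{s(K)}(0,T;H)$. In this example all functions $\fra(.,v,w)$ are absolutely continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We write the form as an average of single jumps, in the manner of Naimark's dilation. Give $V$ the inner product $\fra(0,.,.)$, and extend $\fra$ by $\fra(0,.,.)$ for $t<0$ and by $K\fra(0,.,.)$ for $t>T$. Then $\fra_n(t,v,w)=(S(t)v\mid w)_V$, where $S$ is smooth, $S'\ge0$, $S=1$ near $-\infty$ and $S=K$ near $+\infty$. Put $P(x):=(S'(x)/(K-1))^{1/2}$. Then $\int_\R P(x)^2\dd x=1$ and
\[
 \fra_n(t,v,w)=\int_\R\theta(t-x)\,(P(x)v\mid P(x)w)_V\dd x .
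\]
Let $\sigma=s-\frac12$ and $u,w\in H^1(\R;V)$. Since $P(x)$ does not depend on $t$,
\[
 \int_\R\fra_n(t,u,\abs D^{2\sigma}w)\dd t=\int_\R\big(\theta(.-x)P(x)u\bigm|P(x)w\big)_\sigma\dd x ,
\]
and $\int_\R\norm{P(x)u}_{\sigma,V}^2\dd x=\norm u_{\sigma,V}^2$. We apply Lemma~\ref{lem:angle}, translated by $x$, under the integral. This gives \eqref{eq:lower} and \eqref{eq:upper}, and Proposition~\ref{prop:reduction} yields (a).

(b) The solution will be a travelling wave. Let $G$ be the Fourier multiplier with symbol $\sqrt K/\max\{1,\abs\xi\}$. Take $V=L^2(\R)$ and $H=H^{-1/2}(\R)$ with the norm $\norm{G^{1/2}v}_{L^2}$. If $V'$ is identified with $L^2(\R)$, then the embedding $H\hookrightarrow V'$ is the map $G$. The form
\[
 \fra(t,v,w):=\int_\R\theta(t-x)v(x)\overline{w(x)}\dd x
\]
has the stated properties.

Let $\gamma:=1-s(K)\in(0,\frac12)$ and $\phi:=\arctan\sqrt K$. Then $\phi-\pi\gamma=\arctan K^{-1/2}$. Hence the function $F_0(z):=e^{i\phi}z^{-\gamma}$ on the upper half-plane has boundary values with
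\begin{equation}\label{eq:RH}
 \theta\Re F_0-\sqrt K\Im F_0=0\quad\text{on }\R\setminus\{0\}.
\end{equation}
To obtain decay at infinity we put
\[
 R(z):=-F_0(z+i)+\frac{iF_0(i)}{z+i},\qquad F:=F_0+R,\qquad U:=\Re F|_\R .
\]
We have $F(z)=O(\abs z^{-\gamma})$ at $0$ and $F(z)=O(\abs z^{-1})$ at infinity. So $F$ lies in the Hardy space $H^2$. Thus $U\in L^2(\R)$, and $\Im F|_\R$ has the Fourier transform $-i\sgn(\xi)\hat U$. It follows that $(GU)'+\sqrt K\Im F$ is an $L^2$-function with spectrum in $[-1,1]$. By \eqref{eq:RH},
\[
 \theta U-\sqrt K\Im F=\theta\Re R-\sqrt K\Im R .
\]
The left-hand side is in $L^2(\R)$. The right-hand side is continuous, because $R(0)=0$, and its derivative is $O((1+\abs y)^{-1-\gamma})$. We conclude that
\[
 \Phi:=(GU)'+\theta U\in H^1(\R).
\]

Let $v(t):=U(t-.)$ and $f_0(t):=(G^{-1}\Phi)(t-.)$. Both are in $C([0,T];V)$. Since $GU\in H^1(\R)$, we have $v\in C^1([0,T];V')$ and $v'+\A v=f_0$. Hence $u(t):=tv(t)$ solves \eqref{eq:CP} with $u_0=0$ and $f(t)=tf_0(t)+v(t)$.

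Suppose that $u\in H^s(0,T;H)$ for $s=s(K)$. Then $v\in H^s(T/2,T;H)$. As $\norm{v(t+h)-v(t)}_H=\norm{\delta_hU}_H$, this gives $\int_0^{T/4}\norm{\delta_hU}_H^2h^{-1-2s}\dd h<\infty$. Therefore $U\in H^{s-1/2}(\R)\subset L^{1/\gamma}(\R)$. This is false, since $U(y)=y^{-\gamma}\cos\phi+O(1)$ as $y\downarrow0$.
\end{proof}

Without monotonicity or symmetry there is still a gain over the exponent $\frac12$. By Theorem~\ref{thm:exact}(b) the gain must depend on the form. The last step of the proof is a version of \v Sne\u\i berg's argument \cite{Sne74}.

\begin{proposition}\label{prop:weakBV}
Let $\fra$ have weakly bounded variation. Then there is $s>\frac12$ such that $u\in H^s(0,T;H)$ whenever $f\in L^2(0,T;H)$ and $u_0=0$.
\end{proposition}
\begin{proof}
By the uniform boundedness principle the variation of $\fra(.,v,w)$ is at most $\Lambda\norm v_V\norm w_V$ for some $\Lambda$. The same holds for $\fra_n$. So $\norm{\sum_j\pm\delta_h\A_n(t+jh)v}_{V'}\le\Lambda\norm v_V$ for every choice of signs. We square, average over the signs and integrate over $t\in(0,h)$. This yields $\int_\R\norm{\delta_h\A_n(t)v}_{V'}^2\dd t\le\Lambda^2h\norm v_V^2$. For the pieces $d_k$ of $u\in H^{1/4}(\R;V)$ it follows that
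\[
 \norm{(\delta_h\A_n)d_k}_{0,V'}^2\le\min\{\Lambda^2h2^k,4M^2\}\norm{d_k}_{0,V}^2 .
\]
Thus for $2^{-j-1}<h\le2^{-j}$
\[
 h^{-1/4}\norm{(\delta_h\A_n)u}_{0,V'}\le C\sum_k2^{-\abs{j-k}/4}\,2^{k/4}\norm{d_k}_{0,V}.
\]
We also have the product rule
\begin{equation}\label{eq:Leibniz}
 \delta_h(\A_nu)=\A_n(.+h)\delta_hu+(\delta_h\A_n)u .
\end{equation}
By Young's inequality, Lemma~\ref{lem:dyadic} and \eqref{eq:diff}, the maps $\A_n\colon H^{1/4}(\R;V)\to H^{1/4}(\R;V')$ are uniformly bounded. The same is true for the adjoint forms.

Let $L=(1+\abs D^2)^{1/2}$, and let $v,w\in L^2(\R;V)$ have compact spectrum and norm one. The entire function $\varphi(z)=\int\fra_n(t,L^{-z}v,L^{\bar z}w)\dd t$ satisfies $\abs\varphi\le C$ for $\Re z=\pm\frac14$. By the three lines theorem this holds on the whole strip, and so $\abs{\varphi(\sigma)-\varphi(0)}\le C\sigma$ for $0<\sigma\le\frac18$. The bound for $\varphi(\sigma)$ gives \eqref{eq:upper}. Taking $v=w$ proportional to $L^\sigma u$ we get, for small $\sigma$ and by density,
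\[
 \Re\int\fra_n(t,u,L^{2\sigma}u)\dd t\ge\tfrac\alpha2\norm{L^\sigma u}_{0,V}^2 .
\]
As $L^{2\sigma}-\abs D^{2\sigma}$ is bounded, this is \eqref{eq:lower}. Now apply Proposition~\ref{prop:reduction}.
\end{proof}

\section{Maximal regularity under a Dini condition}\label{sec:Dini}

\begin{theorem}\label{thm:Dini}
Suppose that $\fra$ has a majorant with a modulus $\omega$ that satisfies \eqref{eq:Dini}. Then $\fra$ has maximal regularity in $H$. If $\fra$ is also symmetric, then the solution of \eqref{eq:CP} lies in $\MR_\fra(H)$ for all $f\in L^2(0,T;H)$ and $u_0\in V$, and $\MR_\fra(H)\hookrightarrow C([0,T];V)$.
\end{theorem}
\begin{proof}
Put $\omega^*(\ell):=\sum_{k\ge0}\omega(\min\{2^{-k},\ell\})$. By \eqref{eq:Dini} this function is bounded and tends to $0$ as $\ell\downarrow0$. We first show that every increasing form $\frb$ with modulus $\omega$ satisfies
\begin{equation}\label{eq:embedding}
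 \int_I(\delta_h\frb)(t,u(t))\dd t\le Ch\,\omega^*(\abs I)\norm u_{H^{1/2}(\R;V)}^2
\end{equation}
for all $h>0$ and all intervals $I$, including $I=\R$. For fixed $v\in V$,
\[
 \int_{t_0}^{t_1}(\delta_h\frb)(t,v)\dd t=\int_0^h[\frb(t_1+r,v)-\frb(t_0+r,v)]\dd r\le h\,\omega(t_1-t_0)\norm v_V^2 .
\]
So the left-hand side of \eqref{eq:embedding}, with $d_k$ in place of $u$, is at most
\[
 h\,\omega(\min\{2^{-k},\abs I\})\,2^k\norm{d_k}_{0,V}^2 .
\]
The square root of that left-hand side is a continuous seminorm on $L^2(\R;V)$. Now \eqref{eq:embedding} follows from the triangle inequality, the Cauchy--Schwarz inequality in $k$ and Lemma~\ref{lem:dyadic}.

Let $\frb$ be the given majorant. By \eqref{eq:majorant}, $\norm{\delta_h\A_n(t)v}_{V'}^2\le\omega(h)(\delta_h\frb_n)(t,v)$. Hence for every $\eta>0$
\[
 R^2:=c_{1/2}\int_0^\infty\norm{(\delta_h\A_n)u}_{0,V'}^2\frac{\mathrm dh}{h^2}
 \le C\int_0^\eta\omega(h)\frac{\mathrm dh}h\;\norm u_{H^{1/2}(\R;V)}^2+\frac C\eta\norm u_{0,V}^2 .
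\]
For small $\eta$ this gives $R\le\frac\alpha2\norm u_{1/2,V}+C\norm u_{0,V}$. Take $\sigma=\frac12$. By \eqref{eq:diff} and \eqref{eq:Leibniz}, the left-hand side of \eqref{eq:lower} is at least $\alpha\norm u_{1/2,V}^2-R\norm u_{1/2,V}$, and that of \eqref{eq:upper} is at most $(M\norm u_{1/2,V}+R)\norm w_{1/2,V}$. Proposition~\ref{prop:reduction} shows that $u\in H^1(0,T;H)\cap H^{1/2}(0,T;V)$ if $u_0=0$.

Now let $\fra$ be symmetric. Let $u$ solve the equation on $[s,T]$ with $u(s)\in V$ and $f\in L^2(s,T;H)$. We freeze $\fra$ and $\frb$ outside $[s,T]$ and continue $u$ beyond $T$ with $f=0$. On $[s-1,s]$ we put $u(t):=(1+t-s)e^{-(s-t)A}u(s)$, where $A$ is the self-adjoint operator in $H$ given by $\fra(s,.,.)$. Since $V=D(A^{1/2})$, this piece lies in $H^1(s-1,s;H)\cap L^2(s-1,s;D(A))$. So $u$ is a solution on $J=(s-1,T+1)$ with initial value $0$ and right-hand side in $L^2(J;H)$. By the first part, $u\in H^1(J;H)\cap H^{1/2}(J;V)$.

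The product rule \cite[Proposition~3.1]{Die15} for symmetric forms states that, for $\varphi\in C_c^1(J)$,
\[
 -\int\fra(t,u)\varphi'\dd t-\int2\Re(\A u\mid u')_H\varphi\dd t
 =\lim_{h\downarrow0}\frac1h\int(\delta_h\fra)(t,u(t+h),u(t))\varphi(t)\dd t .
\]
If $\varphi$ is supported in an interval $I$, then \eqref{eq:majorant} and \eqref{eq:embedding} bound the right-hand side by $C\omega^*(\abs I)\norm\varphi_\infty$, with $C$ depending on $u$. So the derivative of $\fra(.,u)$ is a finite measure without atoms, and $\fra(.,u)$ agrees a.e.\ with a bounded continuous function. In particular $u$ is bounded in $V$, and hence weakly continuous in $V$. For such $u$ and norm continuous $\A$, every point is a Lebesgue point of $\fra(.,u)$ by \cite[Lemma~3.3]{Die15}. Thus $\fra(.,u)$ is continuous, and as $t\to t_0$
\[
 \alpha\norm{u(t)-u(t_0)}_V^2\le\fra(t_0,u(t))-2\Re\fra(t_0,u(t),u(t_0))+\fra(t_0,u(t_0))\to0 .
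\]

Finally let $u\in\MR_\fra(H)$. Then $u(s)\in V$ for a.e.\ $s$, so $u$ is continuous in $V$ on $(0,T]$. The form $\fra(T-.)$ has the majorant $-\frb(T-.)$, and $u(T-.)$ lies in its maximal regularity space. Hence $u$ is also continuous on $[0,T)$. The embedding is bounded by the closed graph theorem.
\end{proof}

\section{Counterexamples for the heat equation}\label{sec:heat}
In this section $\Omega=(-3,3)$, $H=L^2(\Omega)$, $V=H_0^1(\Omega)$ and $\fra(t,v,w)=\int_\Omega a(t,x)v'\overline{w'}\dd x$. We take $T=2$; other values are reached by parabolic scaling.

\begin{theorem}\label{thm:heat}
Let $K>1$.
\begin{enumerate}
\item[(a)] Let $\omega$ be a modulus that violates \eqref{eq:Dini}. There is a measurable $a\colon[0,T]\times\Omega\to[1,K]$ with
\[
 0\le a(t,x)-a(s,x)\le\omega(t-s)\qquad(s\le t,\ x\in\Omega)
\]
and a bounded $f$ such that the solution of \eqref{eq:CP} with $u_0=0$ is not in $H^1(0,T;H)$.
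\item[(b)] There are a measurable $a\colon[0,T]\times\Omega\to\{1,K\}$, non-decreasing in $t$, a bounded $f$ and $s<1$ such that the solution with $u_0=0$ is not in $H^s(0,T;H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: the coefficient.} In case (a) let $\varepsilon_0:=\min\{K-1,\omega(1)/32\}$. Let $\varepsilon_k$ be the largest number of the form $\varepsilon_016^{-i}$, $i\in\{0,1,\dots\}$, that does not exceed $\varepsilon_0\omega(16^{-k})/\omega(1)$. In case (b) let $\varepsilon_k:=K-1$ for all $k$. In both cases $\sum\varepsilon_k=\infty$ and $\varepsilon_{k+1}\in\{\varepsilon_k,\varepsilon_k/16\}$; in case (a) the latter follows from subadditivity. Call $k$ \emph{active} if $\varepsilon_{k+1}=\varepsilon_k$. The sum over the other indices is geometric, so
\begin{equation}\label{eq:active}
 \sum_{k\text{ active}}\varepsilon_k=\infty .
\end{equation}

We define \emph{boxes} $Q=J\times I$ of generation $k$, with $\abs I=r=4^{-k}$ and $\abs J=r^2$. The only box of generation $0$ is $[1,2)\times[1,2)$. Given a box of generation $k$, cut $J$ into consecutive equal half-open intervals $J_1,\dots,J_{16}$, and likewise $I$ into $I_1,\dots,I_4$. If $k$ is active, the children of $Q$ are
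\[
 J_2\times I_1,\quad J_2\times I_2,\quad J_4\times I_3,\quad J_4\times I_4 .
\]
Otherwise all $64$ products are children. The union $G_k$ of the boxes of generation $k$ has measure $16^{-k}\varepsilon_0/\varepsilon_k$. On $\R^2$ put
\[
 a_k(t,x):=1+\varepsilon_k16^k\,\abs{\{s\le t:(s,\abs x)\in G_k\}},\qquad a:=\liminf_{k\to\infty}a_k .
\]
Then $a$ is non-decreasing in $t$, even in $x$, and $1\le a\le K$.

On a line $x=\text{const}$, the function $a_k$ rises by $\varepsilon_k$ across a box of generation $k$, and $a_{k+1}$ rises by the same amount across its children. Hence, for $x>0$, we have $a=a_k$ outside $G_k$ and at all times in $16^{-k}\mathbb Z$. In case (a) it follows for $16^{-k-1}<t-s\le16^{-k}$ that
\[
 a(t,x)-a(s,x)\le2\varepsilon_k\le\omega(16^{-k})/16\le\omega(t-s).
\]
For $t-s>1$ the bound holds since $\varepsilon_0\le\omega(1)$. In case (b) we have $a(t,x)\in\{1,K\}$ except for at most one $t$ for each $x$, and there we redefine $a:=K$. If $Q=J\times I$ belongs to an active generation $k$ and $I_-:=I_1\cup I_2$, then there is a constant $a_Q$ with
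\begin{equation}\label{eq:windows}
 a=a_Q\ \text{ on }J_1\times I,\qquad a=a_Q+\varepsilon_k1_{I_-}\ \text{ on }J_3\times I .
\end{equation}

\emph{Step 2: a lower bound for the flux.} Let $u$ solve \eqref{eq:CP} with $f=-1$ and $u_0(x)=(x^2-9)/2$. It is bounded by the maximum principle. The function $tu$ solves \eqref{eq:CP} with initial value $0$ and the bounded right-hand side $u-t$. So it suffices to show that $u\notin H^1(1,2;H)$ in case (a), and that $u\notin H^s(1,2;H)$ for some $s<1$ in case (b).

Let $a^\eta$ be the mollification of $a$ on $\R^2$ with a non-negative radial kernel of small radius $\eta$, and let $u^\eta$ be the corresponding solution. It equals $u_0$ for $t\le\frac12$. So it is smooth up to the boundary, and it is even in $x$. The flux $p^\eta:=a^\eta u_x^\eta$ satisfies $p_x^\eta=u_t^\eta+1$. Hence
\begin{equation}\label{eq:flux}
 (p^\eta/a^\eta)_t=p_{xx}^\eta,\qquad p_t^\eta-a^\eta p_{xx}^\eta=\frac{a_t^\eta}{a^\eta}\,p^\eta .
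\end{equation}
On $0<x<3$ the function $w=p^\eta-x$ satisfies $w_t-a^\eta w_{xx}-(a_t^\eta/a^\eta)w\ge0$, because $a_t^\eta\ge0$. Also $w(0,x)=w(t,0)=w_x(t,3)=0$. The maximum principle gives $p^\eta\ge x$ there. By Lemma~\ref{lem:stable}, $p^\eta\to p:=au_x$ in $L^2$. Thus $m(Q):=\operatorname{ess\,inf}_Qp\ge1$ for every box $Q$.

\emph{Step 3: each active box forces an oscillation in time.} Let $Q=J\times I$ belong to an active generation $k$, and let $u_J(x)$ be the mean of $u(.,x)$ over $J$. We claim that
\begin{equation}\label{eq:box}
 \int_Q\abs{u-u_J}\ge c\,\varepsilon_k\,m(Q)\,r^4 ,
\end{equation}
with $c$ depending only on $K$. Choose a test function $\psi$ on the interior of $I$ with $\abs{\psi'}\le Cr^{-2}$, which is non-positive on $I_-$ with integral $-1$ and non-negative on $I\setminus I_-$ with integral $1$. Let $\Psi$ be its compactly supported primitive. For $i=1,3$ choose a test function $\rho_i\ge0$ on the interior of $J_i$ with integral $1$ and $r^2\rho_i+r^4\abs{\rho_i'}\le C$. Put $\rho=\rho_3-\rho_1$. We test the equation with $\rho(t)\Psi(x)$. The right-hand side contributes nothing, since $\int\rho=0$. By \eqref{eq:windows},
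\[
 \varepsilon_k\int_{J_3\times I_-}u_x\,\rho_3\abs\psi=-\int_Qu\,\zeta,\qquad\zeta:=\rho'\Psi+a_Q\rho\psi' .
\]
The left-hand side is at least $\varepsilon_km(Q)/K$. Since $\int_J\zeta\dd t=0$ and $\abs\zeta\le Cr^{-4}$, we obtain \eqref{eq:box}.

\emph{Step 4: proof of (a).} Suppose that $u_t\in L^2(G_0)$. By \eqref{eq:box} the mean of $\abs{u_t}$ over an active box of generation $k$ is at least $c\varepsilon_k4^k$. Let $F^*$ be the maximal function of $\abs{u_t}$ with respect to the nested grids of mesh $16^{-k}\times4^{-k}$. It lies in $L^2(G_0)$ by Doob's inequality. The sets $J_1\times I$ of all active boxes are pairwise disjoint, because none of them meets a child of its box. Therefore
\[
 \int_{G_0}(F^*)^2\ge c\sum_{k\text{ active}}\varepsilon_k^216^k\abs{G_k}=c\,\varepsilon_0\sum_{k\text{ active}}\varepsilon_k ,
\]
which contradicts \eqref{eq:active}.

\emph{Step 5: proof of (b).} Now every generation is active and $a_Q=1$. We show that there is $\kappa>0$, depending only on $K$, such that for every box $Q$ and all $\eta<r^2/1000$
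\begin{equation}\label{eq:gain}
 \inf_{J_4\times I_3}p^\eta\ge(1+\kappa)\inf_Qp^\eta .
\end{equation}
Let $m=\inf_Qp^\eta$, $w=p^\eta-m$ and $b=1/a^\eta$. By \eqref{eq:flux}, $(bw)_t-w_{xx}=-mb_t\ge0$. Let $I'$ be the middle half of $I_-$, and let $\varphi$ be the first Dirichlet eigenfunction of $I'$ with integral $1$. As $w\ge0$ on $Q$, two integrations by parts show that $z(t):=\int_{I'}bw\varphi\dd x\ge0$ satisfies
\[
 z'\ge-16\pi^2Kr^{-2}z-m\int_{I'}b_t\varphi\dd x\quad\text{on }J .
\]
By \eqref{eq:windows}, $\int_{I'}b\varphi\dd x$ decreases from $1$ at the midpoint of $J_1$ to $1/K$ at the midpoint $t_3$ of $J_3$. Hence $z(t_3)\ge cm$, and so $\sup_{I'}w(t_3,.)\ge cm$.

On $J_3\times I_-$, at distance more than $\eta$ from the boundary, we have $w_t=Kw_{xx}$. The classical Harnack inequality gives $w\ge cm$ on $[t_3+\frac18\abs{J_3},t_3+\frac14\abs{J_3}]\times I'$. On all of $Q$ we have $w_t-a^\eta w_{xx}\ge0$. By the weak Harnack inequality \cite{KS80}, a non-negative supersolution on the open unit square that is at least $1$ on a rectangle is at least $c$ on any later compact rectangle, with $c$ depending only on $K$ and the two rectangles. After rescaling $Q$, this proves \eqref{eq:gain}.

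We iterate \eqref{eq:gain} and let $\eta\to0$. Each box has three children on which the lower bound is kept and one on which it gains the factor $1+\kappa$. Hence $\sum_Qm(Q)^2\ge(4+2\kappa)^k$, where the sum runs over generation $k$. By \eqref{eq:box} and the Cauchy--Schwarz inequality, $\int_Q\abs{u-u_J}^2\ge c\,m(Q)^2r^5$. So for $0<s<1$
\[
 \int_1^2\!\!\int_1^2\frac{\norm{u(t)-u(t')}_H^2}{\abs{t-t'}^{1+2s}}\dd t\dd t'
 \ge r^{-4s}\sum_Q\int_Q\abs{u-u_J}^2\ge c\,\Big(\frac{4+2\kappa}{4^{5-4s}}\Big)^k .
\]
If $s$ is close to $1$, the right-hand side is unbounded in $k$.
\end{proof}

Multiplying the solution by a test function in further space variables gives such examples in every dimension, with the same scalar coefficient. The reversed coefficient $a(T-t,x)$ is non-increasing in $t$ and therefore has maximal regularity.

\section{Forms with jumps}\label{sec:jumps}
Theorem~\ref{thm:Dini} needs continuity, so it does not contain Dier's theorem. We now give a criterion that does. Throughout this section $\fra$ is symmetric.

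A \emph{net} is a sequence $(\cP_k)_{k\ge0}$ of families of open intervals, where $\cP_0=\{(0,T)\}$ and $\cP_{k+1}$ is obtained by splitting each $I\in\cP_k$ at some point $c_I\in I$. For $j\le k$ put
\[
 \osc_I(v):=\sup_{s,t\in I}\norm{\A(t)v-\A(s)v}_{V'},\qquad
 q_{jk}^2:=\max_{J\in\cP_j}\ \sup_{\norm v_V\le1}\ \sum_{I\in\cP_k,\,I\subset J}\osc_I(v)^2 .
\]
The supremum over $v$ stands outside the sum. This is the difference from conditions in operator norm.

\begin{theorem}\label{thm:jumps}
Suppose that $q:=\sum_{0\le j\le k}q_{jk}<\infty$ for some net. Then the solution of \eqref{eq:CP} lies in $\MR_\fra(H)$ for all $f\in L^2(0,T;H)$ and $u_0\in V$, and $\MR_\fra(H)\hookrightarrow C([0,T];V)$.
\end{theorem}

As in \cite{EL16} we approximate by piecewise autonomous forms. The jumps are summed by chaining, in the spirit of Young's integral \cite{You36} and of the Rademacher--Menshov theorem.

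In this section $\fra_n$, $n\ge1$, denotes the form that equals $\fra(c_I,.,.)$ on each $I\in\cP_n$. Then $\norm{\A_n(t)-\A(t)}\le q_{nn}\to0$ for a.e.\ $t$. The jumps of $\fra_n$ are at the \emph{nodes} $c_I$, where $I\in\cP_k$ and $k<n$. For an interval $S$ let $\Delta_S(v,w)$ be the sum of the jumps of $\fra_n(.,v,w)$ at the nodes in $S$. This is a symmetric form. The sum telescopes, so
\begin{equation}\label{eq:Delta}
 \abs{\Delta_S(v,w)}\le\osc_I(v)\norm w_V\qquad(S\subset I\in\cP_k,\ k<n).
\end{equation}
For $u\in C([0,T];V)$ define, with diameters taken in $V$,
\[
 Z_S:=\sum_{\text{nodes }t\in S}\Delta_{\{t\}}(u(t)),\qquad
 Y^2:=\max_t\norm{u(t)}_V^2+\max_{k<n}\sum_{I\in\cP_k}(\diam u(I))^2 .
\]

\begin{lemma}\label{lem:chain}
We have $\abs{Z_S}\le4qY^2$ for every interval $S$. Let $l<n$, and for each $I\in\cP_l$ let $S_I\subset I$ be an interval and $t_I\in I$. Then
\[
 \sum_{I\in\cP_l}\abs{Z_{S_I}-\Delta_{S_I}(u(t_I))}\le8qY^2 .
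\]
\end{lemma}
\begin{proof}
For any vectors $x_J,y_I\in V$ and $j\le k$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 \sum_{J\in\cP_j}\ \sum_{I\in\cP_k,\,I\subset J}\osc_I(x_J)\norm{y_I}_V
 \le q_{jk}\Big(\sum_{J\in\cP_j}\norm{x_J}_V^2\Big)^{1/2}\Big(\sum_{I\in\cP_k}\norm{y_I}_V^2\Big)^{1/2}.
\end{equation}
Below, $J$ and $J'$ run through $\bigcup_{k<n}\cP_k$. Put $x_J:=u(c_J)-u(c_{\hat J})$, where $\hat J$ is the parent of $J$, and $x_J:=u(c_J)$ for $J=(0,T)$. Then $\sum_{J\in\cP_k}\norm{x_J}_V^2\le2Y^2$, and $u(t)=\sum_{J\ni t}x_J$ at every node. Hence
\begin{equation}\label{eq:expand}
 Z_S=\sum_{J,J'}\Delta_{S\cap J\cap J'}(x_J,x_{J'}).
\end{equation}
Only nested pairs contribute. By symmetry, \eqref{eq:Delta} and \eqref{eq:CS},
\begin{equation}\label{eq:pairs}
 \abs{Z_S}\le2\sum_{J'\subset J}\osc_{J'}(x_J)\norm{x_{J'}}_V\le4qY^2 .
\end{equation}

For $S=S_I$, the terms of \eqref{eq:expand} with $J,J'\supset I$ add up to $\Delta_{S_I}(u(c_I))$. In every other non-zero term the smaller interval lies in $I$, so each such pair occurs for only one $I$. Thus the sum in \eqref{eq:pairs} also bounds $\sum_I\abs{Z_{S_I}-\Delta_{S_I}(u(c_I))}$. Finally, with $y_I:=u(t_I)-u(c_I)$,
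\[
 \abs{\Delta_{S_I}(u(t_I))-\Delta_{S_I}(u(c_I))}\le\osc_I(y_I)\norm{y_I}_V+2\sum_{J\supset I}\osc_I(x_J)\norm{y_I}_V .
\]
By \eqref{eq:CS} the sum of this over $I\in\cP_l$ is at most $(1+2\sqrt2)qY^2\le4qY^2$.
\end{proof}

\begin{proposition}\label{prop:small}
Suppose that $q\le\alpha/136$. Let $u$ solve $u'+\A u=f$ on $[t_0,t_1]\subset[0,T]$, where $u(t_0)\in V$ and $f\in L^2(t_0,t_1;H)$. Put $E:=M\norm{u(t_0)}_V^2+\norm f_{L^2(t_0,t_1;H)}^2$ and $t_*:=c_{(0,T)}$. Then $u\in H^1(t_0,t_1;H)$, and for all $t\in[t_0,t_1]$ we have $u(t)\in V$ and
\begin{equation}\label{eq:small}
 \fra(t_*,u(t))+\int_{t_0}^t\big(\norm{u'}_H^2+\norm{\A u}_H^2\big)
 \le\fra(t_*,u(t_0))+\int_{t_0}^t\norm f_H^2+\frac{108\,qE}\alpha .
\end{equation}
\end{proposition}
\begin{proof}
Let $u_n$ solve the problem for $\fra_n$ with the same data. By the theory of autonomous symmetric forms, $u_n\in H^1(t_0,t_1;H)\cap C([t_0,t_1];V)$, and for $r<t$
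\begin{equation}\label{eq:identity}
 \fra_n(t-,u_n(t))-\fra_n(r+,u_n(r))=\int_r^t2\Re(\A_nu_n\mid u_n')_H+Z_{(r,t)} .
\end{equation}
Here and below $Z$ and $Y$ refer to $u_n$, extended by constants to $[0,T]$. With $m:=\norm{u_n'}_H^2+\norm{\A_nu_n}_H^2$, the integrand equals $\norm f_H^2-m$. So Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:first}
 \alpha\norm{u_n(t)}_V^2+\int_{t_0}^tm\le E+4qY^2 .
\end{equation}

Next we bound the oscillation. Let $I\in\cP_l$, $l<n$, be such that $I':=I\cap(t_0,t_1)$ is not empty. Choose $r\in I'$, not a node, such that $g:=\A_n(r)u_n(r)$ lies in $H$ and $\abs{I'}\norm g_H^2\le\int_{I'}\norm{\A_nu_n}_H^2$. Let $t\in I'$ not be a node, and let $S$ be the interval between $r$ and $t$. By \eqref{eq:identity},
\begin{align*}
 \fra_n(r,u_n(t)-u_n(r))&=\fra_n(r,u_n(t))-\fra_n(r,u_n(r))-2\Re(g\mid u_n(t)-u_n(r))_H\\
 &=\int_r^t2\Re(\A_nu_n-g\mid u_n')_H+\sgn(t-r)\big[Z_S-\Delta_S(u_n(t))\big].
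\end{align*}
The integral is at most $2\int_{I'}m$. We sum over $I\in\cP_l$, use Lemma~\ref{lem:chain}, and take the supremum over the points $t$. This gives
\[
 \alpha\sum_{I\in\cP_l}(\diam u_n(I))^2\le8\int_{t_0}^{t_1}m+32qY^2 .
\]
With \eqref{eq:first} we get $\alpha Y^2\le9E+68qY^2$. Since $Y$ is finite, $Y^2\le18E/\alpha$.

In \eqref{eq:identity} take $r=t_0$ and replace both forms by $\fra(t_*,.)$. The error is at most $2q_{00}Y^2$, and $\abs{Z_{(t_0,t)}}\le4qY^2$. Hence \eqref{eq:small} holds for $u_n$ and $\A_n$. By these bounds and Lemma~\ref{lem:stable}, $u_n(t)\rightharpoonup u(t)$ in $V$ for every $t$. Likewise $u_n'\rightharpoonup u'$ and $\A_nu_n=f-u_n'\rightharpoonup\A u$ in $L^2(t_0,t_1;H)$. The claim follows by weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jumps}]
The net induces a net on each $J\in\cP_l$. Its constant is at most $q^{(l)}:=\sum_{l\le j\le k}q_{jk}$, and $q^{(l)}\to0$. For large $l$ we apply Proposition~\ref{prop:small} on the intervals of $\cP_l$ one after the other. So $u\in\MR_\fra(H)$ and $u$ is bounded in $V$. Hence $u$ is weakly continuous in $V$.

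Let $t_0\in[0,T)$. For large $l$ choose $J\in\cP_l$ with $\inf J\le t_0<\sup J$. By weak continuity and \eqref{eq:small} on $J$,
\[
 \limsup_{t\downarrow t_0}\alpha\norm{u(t)-u(t_0)}_V^2\le\limsup_{t\downarrow t_0}\big[\fra(c_J,u(t))-\fra(c_J,u(t_0))\big]\le Cq^{(l)},
\]
with $C$ independent of $l$. Thus $u$ is right-continuous in $V$.

Now let $u\in\MR_\fra(H)$ be arbitrary. Starting from a time $s$ with $u(s)\in V$, the same argument shows that $u(T)\in V$. The hypothesis is invariant under $t\mapsto T-t$, so we may apply what we have proved to $u(T-.)$. Hence $u$ is left-continuous in $V$ and $u(0)\in V$. Then $u$ is also right-continuous. The closed graph theorem gives the embedding.
\end{proof}

\begin{corollary}\label{cor:jumps}
The hypothesis of Theorem~\ref{thm:jumps} holds in each of the following cases.
\begin{enumerate}
\item[(a)] There are a majorant $\frb$ of $\fra$, a non-decreasing $g\colon[0,T]\to\R$ and a modulus $\omega$ with $\int_0^1\omega(r)^{1/2}\frac{\mathrm dr}r<\infty$ such that
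\[
 \frb(t,v)-\frb(s,v)\le\omega(g(t)-g(s))\norm v_V^2\qquad(s\le t,\ v\in V).
\]
\item[(b)] There is $s>\frac12$ such that $\A(.)v\in H^s(0,T;V')\cap C([0,T];V')$ for every $v\in V$.
\end{enumerate}
\end{corollary}
Dier's theorem is the case $\omega(r)=r$, $\frb(t,v)=g(t)\norm v_V^2$ of (a). For symmetric forms, (b) replaces the operator norm in \cite{DZ17} by the strong topology.
\begin{proof}
(a) Let $c_I$ be a median of the Stieltjes measure of $g$ on the open interval $I$. Then
\begin{equation}\label{eq:median}
 \abs{g(t)-g(s)}\le2^{-k}(g(T)-g(0))\qquad(s,t\in I\in\cP_k).
\end{equation}
Put $\omega_k:=\omega(2^{-k}(g(T)-g(0)))$. By \eqref{eq:majorant}, $\osc_I(v)^2$ is at most $\omega_k$ times the oscillation of $\frb(.,v)$ on $I$. Since $\frb(.,v)$ is monotone, these oscillations add up to at most $\omega_j\norm v_V^2$ inside $J\in\cP_j$. So $q_{jk}^2\le\omega_j\omega_k$ and $q\le(\sum_k\omega_k^{1/2})^2<\infty$.

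(b) We may assume $s<1$. By the closed graph theorem $\norm{\A(.)v}_{H^s(0,T;V')}\le C\norm v_V$. Split each interval at its midpoint. By the Sobolev inequality, $\osc_I(v)^2\le C\abs I^{2s-1}[\A(.)v]_{H^s(I;V')}^2$, where the bracket denotes the Gagliardo seminorm. Hence $q_{jk}\le C2^{-k(s-1/2)}$.
\end{proof}

The multiplicative perturbations of \cite[Section~5]{Die15} can be handled as well, by the method used there.

\begin{corollary}\label{cor:pert}
Assume the hypothesis of Theorem~\ref{thm:jumps}. Let $B\colon[0,T]\to\mathcal L(H)$ be bounded and weakly measurable, with $\Re(B(t)v\mid v)_H\ge\beta\norm v_H^2$ for some $\beta\in(0,1]$. Then for $f\in L^2(0,T;H)$ and $u_0\in V$ the problem $u'+B\A u=f$, $u(0)=u_0$, has exactly one solution in $\MR_\fra(H)$.
\end{corollary}
\begin{proof}
It suffices to work on each $J=(t_0,t_1)\in\cP_l$ for one large $l$. Let $u$ be in the maximal regularity space over $J$, and let $\norm{\cdot}$ be the norm of $L^2(J;H)$. Inequality \eqref{eq:small}, with right-hand side $u'+\A u$, gives
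\[
 -\int_J2\Re(u'\mid\A u)_H\le C\norm{u(t_0)}_V^2+Cq^{(l)}\big(\norm{u'}^2+\norm{\A u}^2\big).
\]
For $\lambda\in[0,1]$ let $f_\lambda:=u'+(1-\lambda+\lambda B)\A u$. The left-hand side is at least $2\beta\norm{\A u}^2-2\norm{f_\lambda}\norm{\A u}$, and $\norm{u'}\le\norm{f_\lambda}+C\norm{\A u}$. For large $l$ we obtain $\norm{u'}+\norm{\A u}\le C(\norm{f_\lambda}+\norm{u(t_0)}_V)$, uniformly in $\lambda$. By Theorem~\ref{thm:jumps} the map $u\mapsto(f_\lambda,u(t_0))$ is an isomorphism onto $L^2(J;H)\times V$ for $\lambda=0$. By the method of continuity it is one for $\lambda=1$.
\end{proof}

\section{Applications}\label{sec:appl}
Let $\Omega\subset\R^d$ be open and $H=L^2(\Omega)$. No regularity of the coefficients in $x$ is assumed below.

\subsection*{Coefficients of pointwise bounded variation}
Let $V$ be a closed subspace of $H^1(\Omega)$ that contains $H_0^1(\Omega)$. This covers Dirichlet, Neumann and mixed boundary conditions. Let $A\colon[0,T]\times\Omega\to\C^{d\times d}$ be bounded, Borel measurable and uniformly elliptic, and put
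\[
 \fra(t,v,w)=\int_\Omega A(t,x)\nabla v\cdot\overline{\nabla w}+v\overline w\dd x .
\]

\begin{proposition}
\begin{enumerate}
\item[(a)] Suppose that $\omega$ satisfies \eqref{eq:Dini} and that, for a bounded Borel function $g$,
\[
 \abs{A(t,x)-A(s,x)}\le g(t,x)-g(s,x)\le\omega(t-s)\qquad(s\le t,\ x\in\Omega).
\]
Then $\fra$ has maximal regularity in $H$.
\item[(b)] Let $A$ be Hermitian. Suppose that the functions $A(.,x)$ have uniformly bounded $p$-variation for some $p\in[1,2)$. Suppose also that $\abs{A(t,x)-A(s,x)}\le\abs{g(t)-g(s)}^\beta$ for some $\beta>0$ and some non-decreasing $g\colon[0,T]\to\R$. Then for $f\in L^2(0,T;H)$ and $u_0\in V$ the solution lies in $H^1(0,T;H)\cap C([0,T];V)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The form $\int_\Omega g(t,x)\nabla v\cdot\overline{\nabla w}\dd x$ is a majorant with modulus $\omega$. Apply Theorem~\ref{thm:Dini}.

(b) Take a net with \eqref{eq:median}. For any points $s_I,t_I\in I$ and all $x$ we have
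\[
 \sum_{I\in\cP_k}\abs{A(t_I,x)-A(s_I,x)}^2\le C2^{-k\beta(2-p)}.
\]
Integrating against $\abs{\nabla v}^2$ gives $q_{jk}^2\le C2^{-k\beta(2-p)}$. Apply Theorem~\ref{thm:jumps}.
\end{proof}

An example is the scalar coefficient $1+(t-\tau(x))_+^\beta$, where $\tau\ge0$ is any Borel function and $0<\beta\le1$. By Theorem~\ref{thm:heat}(b) maximal regularity can fail in the limit case of a jump at time $\tau(x)$.

\subsection*{A quasi-linear problem with memory}
Let $\Omega$ be a bounded Lipschitz domain and $V=H_0^1(\Omega)$. Let $A\colon\Omega\times\R\to\R^{d\times d}$ be symmetric, bounded and uniformly elliptic. Assume that it is measurable in the first variable and Lipschitz continuous in the second, with constant $L$. We consider
\begin{equation}\label{eq:memory}
 u_t-\operatorname{div}\big(A(x,z[u])\nabla u\big)=f,\quad u(0)=u_0,\qquad z[u](t,x):=\sup_{s\le t}u(s,x).
\end{equation}

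\begin{proposition}
Let $f$ be real and bounded, and let $u_0\in V$ be real and H\"older continuous on $\overline\Omega$. Then \eqref{eq:memory} has a continuous weak solution. Every such solution lies in $H^1(0,T;L^2(\Omega))\cap C([0,T];H_0^1(\Omega))$.
\end{proposition}
\begin{proof}
Consider the linear problems with the data $f,u_0$ and real coefficients that obey the bounds of $A$. By the De Giorgi--Nash theorem up to the boundary \cite[Chapter~III, Theorems~7.1 and~10.1]{LSU68}, their solutions lie in a fixed closed ball $X$ of $C^\gamma([0,T]\times\overline\Omega)$ for some $\gamma>0$. This ball is convex, and compact in the supremum norm. Map $w\in X$ to the solution for the coefficients $A(x,z[w])$. The map is continuous by Lemma~\ref{lem:stable} and compactness, so Schauder's theorem gives a fixed point.

Any continuous weak solution $u$ lies in $X$. Hence $z[u]$ is non-decreasing and H\"older continuous in $t$, uniformly in $x$. So $L\int_\Omega z[u](t,x)\nabla v\cdot\overline{\nabla w}\dd x$ is a majorant with modulus $Cr^\gamma$, and Theorem~\ref{thm:Dini} applies.
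\end{proof}

\begin{thebibliography}{BMV24}
\bibitem[AO19]{AO19} M.~Achache and E.~M.~Ouhabaz, \emph{Lions' maximal regularity problem with $H^{1/2}$-regularity in time}, J. Differential Equations 266 (2019).
\bibitem[ADF17]{ADF17} W.~Arendt, D.~Dier and S.~Fackler, \emph{J.~L.~Lions' problem on maximal regularity}, Arch. Math. 109 (2017).
\bibitem[AE16]{AE16} P.~Auscher and M.~Egert, \emph{On non-autonomous maximal regularity for elliptic operators in divergence form}, Arch. Math. 107 (2016).
\bibitem[BMV24]{BMV24} S.~Bechtel, C.~Mooney and M.~Veraar, \emph{Counterexamples to maximal regularity for operators in divergence form}, Arch. Math. 123 (2024).
\bibitem[Die15]{Die15} D.~Dier, \emph{Non-autonomous maximal regularity for forms of bounded variation}, J. Math. Anal. Appl. 425 (2015). Numbering as in arXiv:1406.2884.
\bibitem[DZ17]{DZ17} D.~Dier and R.~Zacher, \emph{Non-autonomous maximal regularity in Hilbert spaces}, J. Evol. Equ. 17 (2017).
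\bibitem[EL16]{EL16} O.~El-Mennaoui and H.~Laasri, \emph{On evolution equations governed by non-autonomous forms}, Arch. Math. 107 (2016).
\bibitem[Fac17a]{Fac17a} S.~Fackler, \emph{J.-L.~Lions' problem concerning maximal regularity of equations governed by non-autonomous forms}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 699--709.
\bibitem[Fac17b]{Fac17b} S.~Fackler, \emph{Non-autonomous maximal regularity for forms given by elliptic operators of bounded variation}, J. Differential Equations 263 (2017).
\bibitem[HO15]{HO15} B.~H.~Haak and E.~M.~Ouhabaz, \emph{Maximal regularity for non-autonomous evolution equations}, Math. Ann. 363 (2015).
\bibitem[HS60]{HS60} H.~Helson and G.~Szeg\H o, \emph{A problem in prediction theory}, Ann. Mat. Pura Appl. 51 (1960).
\bibitem[Kap66]{Kap66} S.~Kaplan, \emph{Abstract boundary value problems for linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 20 (1966).
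\bibitem[KS80]{KS80} N.~V.~Krylov and M.~V.~Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980).
\bibitem[LSU68]{LSU68} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem[Lio61]{Lio61} J.-L.~Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.
\bibitem[Nie26]{Nie26} L.~Niebel, \emph{Lions' maximal regularity problem for divergence-form differential operators: failure at the $\frac12$-H\"older endpoint}, arXiv:2608.11194.
\bibitem[OS10]{OS10} E.~M.~Ouhabaz and C.~Spina, \emph{Maximal regularity for non-autonomous Schr\"odinger type equations}, J. Differential Equations 248 (2010).
\bibitem[PS72]{PS72} L.~C.~Piccinini and S.~Spagnolo, \emph{On the H\"older continuity of solutions of second order elliptic equations in two variables}, Ann. Scuola Norm. Sup. Pisa 26 (1972).
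\bibitem[\v Sne74]{Sne74} I.~Ja.~\v Sne\u\i berg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. 9 (1974).
\bibitem[You36]{You36} L.~C.~Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936).
\end{thebibliography}

\end{document}
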